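\documentclass[a4paper,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newdefinition{remark}{Remark}[section]
\newdefinition{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\bD}{\mathbf D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{frontmatter}
\title{\textbf{A necessary and sufficient criterion for Turing instability in heterogeneous and stirred periodic media}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Turing instability of spatially homogeneous periodic solutions of reaction--diffusion systems with any number of species, in domains of dimension at least two. An energy estimate excludes instability when the linearized kinetics and the diffusion matrix have a common periodic quadratic Lyapunov function. We prove that this is the only obstruction. The best rate given by the energy estimate equals the supremum of the Floquet exponents obtained by multiplying all diffusion rates by one positive function of time and position. It also equals the supremum obtained by keeping the diffusion rates, enlarging the domain, and stirring all species with one incompressible flow. This yields a necessary and sufficient criterion consisting of two linear matrix inequalities, an exact formula for the critical diffusion ratio, and a Riccati formula for two species. The criterion is unchanged when the diffusion matrix is inverted. For autonomous kinetics with time-independent heterogeneous diffusion rates, we further show that the classical Volterra--Lyapunov condition is sharp.
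\end{abstract}
\end{frontmatter}

\section{Introduction}

Turing \cite{Turing} discovered that a stable state of a well-mixed reaction may lose its stability when the reactants diffuse at different rates. A basic problem since then has been to recognize, from the kinetics and the diffusion rates, when this can happen. A related problem is to determine how unequal the rates must be \cite{HG}.

For autonomous systems with constant coefficients, the question reduces to the stability of the matrices $A-\alpha D$, $\alpha\ge0$, where $A$ is the Jacobian and $D$ is the diffusion matrix \cite{CH}. The answer is explicit for two species. Cross \cite{Cross} described the Jacobians of order three that are stable for all diagonal $D\ge0$. He also showed that Volterra--Lyapunov stability, that is, the existence of a diagonal quadratic Lyapunov function, is sufficient in every order but is not necessary. Further conditions for many species, in terms of minors and subsystems, are given in \cite{WL,VC}.

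Much less is known when the environment varies. Time-periodic coefficients were considered by Timm and Okubo \cite{TO}, Dancer \cite{Dancer} and Sherratt \cite{Sherratt}, and general time dependence by Van Gorder \cite{VG}. Liang and Zhao \cite{LZ} recently excluded Turing instability for three classes of periodic systems. They also used a periodic Riccati equation to obtain a sufficient condition for instability, on a suitably dilated domain, for two species of predator--prey type with ordered diffusion rates. Spatially varying diffusion was studied in \cite{BSM} and shear flows in \cite{SZ}. Vasquez \cite{Vasquez} found that a shear flow can produce patterns even if the activator diffuses faster than the inhibitor, and Baouche, Mondal and Kurzthaler \cite{BMK} recently derived thresholds for this effect in slender channels by means of Taylor dispersion. In general, heterogeneity couples the spatial modes, and one has to resort to numerical computation; see Ritchie \cite{Ritchie} for the corresponding problem on networks.

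One tool that survives in all these settings is the energy method. Neubert, Caswell and Murray \cite{NCM} showed that Turing instability requires the symmetric part of $A$ to have a positive eigenvalue. Elragig and Townley \cite{ET} showed that it is impossible whenever $A$ and $-D$ have a common quadratic Lyapunov function. Related matrix inequalities were used for nonlinear systems by Arcak \cite{Arcak} and Shafi \cite{Shafi}. These conditions are only sufficient for stability. They are not necessary in a homogeneous medium, even if the diffusion is modulated arbitrarily in time (compare \cite{DM} and Section~\ref{sec-SJ}).

Our aim is to prove that the energy condition becomes necessary once the medium may vary in space. Let $A(t)$ be the Jacobian along a periodic solution, and let $\Lambda(D)$ be the infimum of those $\lambda$ for which
\[
P'+PA+A^TP\preceq2\lambda P,\qquad PD+DP\succeq0
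\]
has a periodic positive definite solution $P(t)$. Let $\mu(\bD,v)$ be the largest Floquet exponent of the linearized system with diffusion matrix $\bD(t,x)$ and incompressible velocity field $v(t,x)$. Our main result, Theorem~\ref{thm-main}, states that
\[
\sup_{\delta(t,x)>0}\mu(\delta D,0)=\Lambda(D)=\lim_{\eps\to0^+}\ \sup_v\,\mu(\eps D,v)
\]
on every bounded smooth domain of dimension at least two. The number of species is arbitrary, and no sign or ordering condition is imposed. Thus either a common modulation of the diffusion rates or a common stirring can produce Turing instability if $\Lambda(D)>0$, and neither can produce an unstable Floquet multiplier otherwise. It follows that $D$ and $D^{-1}$ destabilize exactly the same kinetics. We also find the critical diffusion ratio, and we reduce the two-species criterion to a variational formula involving the Riccati equation. For autonomous kinetics and time-independent rates $d_i(x)$, we obtain a converse of the theorem of Cross.

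The difficulty is the lower bound, since there is no modal reduction. By duality, the failure of the matrix inequalities produces a growing cycle of covariance matrices. We realize this cycle by perturbations whose values have a Gaussian distribution over the domain. Diffusion acts on selected Gaussian components, and rearrangements of the domain then recombine the components with almost no loss. Several ingredients are known. The duality argument is of the type used in \cite{BBP,Boyd}, and the principle that a Lyapunov bound becomes exact against a rich enough class of perturbations is familiar in robust control \cite{MT}. Rearrangements can be approximated by incompressible flows \cite{BG}, and also by repeated averaging, as in a countercurrent heat exchanger \cite{KF,FR}. We prove the versions that we need.

Section~\ref{sec-pre} fixes the setting, and Section~\ref{sec-non} contains the energy estimate and its consequences. In Section~\ref{sec-crit} we prove the converse and then return to autonomous systems. Section~\ref{sec-app} treats the Segel--Jackson model and a three-species Lotka--Volterra model.

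\section{Preliminaries}\label{sec-pre}

Fix $\omega>0$ and a bounded connected open set $\Omega\subset\R^N$ with smooth boundary, where $N\ge2$. We study
\begin{equation}\label{eq-pde}
\left\{\begin{aligned}
&\partial_tu+v(t,x)\cdot\nabla u=\nabla\cdot\bigl(\bD(t,x)\nabla u\bigr)+F(t,u),&&x\in\Omega,\\
&\partial_\nu u=0,&&x\in\partial\Omega,
\end{aligned}\right.
\end{equation}
where $u=(u_1,\dots,u_m)$ and $\bD=\diag(d_1,\dots,d_m)$. We call $(\bD,v)$ a \emph{medium} if both fields are $\omega$-periodic in $t$ and smooth in $x\in\overline\Omega$, with all $x$-derivatives H\"older continuous in $t$, if each $d_i$ is positive, and if $v$ is divergence free and tangent to $\partial\Omega$. The system of \cite{LZ} is the case $\bD=D(t)$, $v=0$.

Let $u^*(t)$ be an $\omega$-periodic solution of the kinetic system $u'=F(t,u)$. It solves \eqref{eq-pde} in every medium. We use the following hypotheses, as in \cite{LZ}.
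\begin{itemize}
\item[(A1)] $F$ is of class $C^1$ and $\omega$-periodic in $t$, and $D_uF$ is locally Lipschitz.
\item[(A2)] $u^*$ is a stable solution of the kinetic system.
\end{itemize}
For a nonconstant periodic orbit of autonomous kinetics, stability means orbital stability.

\begin{definition}
A Turing instability occurs in the medium $(\bD,v)$ if (A2) holds and $u^*$ is an unstable solution of \eqref{eq-pde} in $C(\overline\Omega;\R^m)$.
\end{definition}

Put $A(t)=D_uF(t,u^*(t))$. Let $\Phi(t,s)$ be the evolution matrix of
\begin{equation}\label{eq-ode}
y'=A(t)y,
\end{equation}
and let $T_0=\Phi(\omega,0)$. We write $\rho$ for the spectral radius, so that (A2) implies $\rho(T_0)\le1$. The linearization of \eqref{eq-pde} is
\begin{equation}\label{eq-lin}
\partial_tw+v\cdot\nabla w=\nabla\cdot(\bD\nabla w)+A(t)w,\qquad\partial_\nu w=0 .
\end{equation}
We normalize Lebesgue measure so that $|\Omega|=1$, and set $H=L^2(\Omega)$. Operators on $H$ act componentwise on $H^m$, and matrices act pointwise. By parabolic smoothing, the period map $\mathcal T$ of \eqref{eq-lin} is compact on $H^m$ and on $C(\overline\Omega;\R^m)$, with the same nonzero spectrum. Define
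\[
\mu(\bD,v)=\omega^{-1}\log\rho(\mathcal T).
\]

\begin{lemma}\label{lem-nonlinear}
Let (A1) hold. If $\mu(\bD,v)<0$, then $u^*$ is asymptotically stable for \eqref{eq-pde}. If $\mu(\bD,v)>0$, then it is unstable.
\end{lemma}

\begin{proof}
The period map of \eqref{eq-pde} is continuously differentiable near $u^*(0)$, with compact derivative $\mathcal T$ \cite[Chapters 6--7]{Lunardi}. The claims are therefore the principles of linearized stability and instability for maps \cite[Chapter 5]{Henry}. In the second case there is a nonconstant backward orbit of the period map converging to $u^*(0)$. For autonomous kinetics every point of the orbit of $u^*$ is fixed by the period map, so the backward orbit is not contained in it. This gives orbital instability, exactly as in \cite[Lemma 2.1(iii)]{LZ}.
\end{proof}

Two standard facts will be used repeatedly. If $S_k\to S$ strongly and $K$ is compact, then $S_kK\to SK$ in norm. The spectral radius is continuous on compact operators with respect to the norm.

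We next describe the admissible diffusion matrices. For $1\le R\le\infty$, let $\cD_R$ be the set of constant positive diagonal matrices with $d_i/d_j\le R$ for all $i,j$.
\begin{itemize}
\item[(A3)] Either $\cD=\cD_R$ for some $R$, or $\cD=\{D\}$, where $D(t)$ is positive, diagonal, H\"older continuous and $\omega$-periodic.
\end{itemize}
A medium is \emph{of type} $\cD$ if each $\bD(t,x)$ is a positive multiple of $D(t)$ for some $D\in\cD$. Type $\{D\}$ thus means $\bD=\delta(t,x)D(t)$ with a scalar $\delta>0$. Type $\cD_R$ means $d_i(t,x)\le R\,d_j(t,x)$.

For a symmetric matrix $P$ we write $P[y]=y^TPy$, and $\preceq$ denotes the order of quadratic forms.

\begin{definition}
A \emph{Lyapunov matrix of rate} $\lambda$ for $\cD$ is a positive definite $\omega$-periodic $C^1$ matrix function $P$ such that, for all $t$,
\begin{align}
P'+PA+A^TP&\preceq2\lambda P,\label{eq-L1}\\
PD+DP&\succeq0\quad\text{for all }D\in\cD.\label{eq-L2}
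\end{align}
We denote the infimum of the possible rates by $\Lambda(\cD)$, and write $\Lambda(D)$ when $\cD=\{D\}$.
\end{definition}

The choice $P=I$ shows that $\Lambda(\cD)<\infty$, and \eqref{eq-L1} gives $\Lambda(\cD)\ge\omega^{-1}\log\rho(T_0)$. Replacing $A$ by $A-\lambda I$ lowers both $\Lambda$ and $\mu$ by $\lambda$. Hypotheses (A1) and (A3) are in force from now on.

\section{Nonoccurrence of Turing instability}\label{sec-non}

This section contains the easy half of the criterion. The first lemma is the usual energy estimate \cite{Arcak,ET,Shafi} with a periodic weight.

\begin{lemma}\label{lem-energy}
Every medium of type $\cD$ satisfies $\mu(\bD,v)\le\Lambda(\cD)$.
\end{lemma}

\begin{proof}
Let $P$ be a Lyapunov matrix of rate $\lambda$ and let $w$ solve \eqref{eq-lin}. Since $\int_\Omega v\cdot\nabla P[w]=0$, integration by parts gives
\begin{align*}
\frac{d}{dt}\int_\Omega P[w]&=\int_\Omega(P'+PA+A^TP)[w]-\sum_{j=1}^N\int_\Omega(P\bD+\bD P)[\partial_jw]\\
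&\le2\lambda\int_\Omega P[w].
\end{align*}
Hence $\mathcal T$ has norm at most $e^{\lambda\omega}$ for an equivalent norm on $H^m$.
\end{proof}

For $P\succ0$, let $\kappa(P)$ be the maximum of $|y^TPz|/\sqrt{P[y]P[z]}$ over nonzero vectors $y,z$ with disjoint supports (zero if $m=1$). This is the cosine of the smallest angle, measured by $P$, between complementary coordinate subspaces.

\begin{lemma}\label{lem-prop}
The following properties hold.
\begin{enumerate}
\item[(i)] $\Lambda(D)=\Lambda(D^{-1})$.
\item[(ii)] For $\cD=\cD_R$, condition \eqref{eq-L2} is equivalent to $\kappa(P)\le2\sqrt R/(1+R)$. For $R=\infty$ it means that $P$ is diagonal.
\item[(iii)] If $A$ and the elements of $\cD$ are constant, then constant matrices $P$ suffice in the definition of $\Lambda(\cD)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $D^{-1}(PD+DP)D^{-1}=PD^{-1}+D^{-1}P$. For (ii), let $R<\infty$. The cone $\cD_R$ is generated by the diagonal matrices with entries in $\{1,R\}$. If such a matrix satisfies $Dy=y$ and $Dz=Rz$, then
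\[
(y+z)^TPD(y+z)=P[y]+(1+R)y^TPz+RP[z].
\]
This is nonnegative for all such $D,y,z$ exactly when the stated bound holds. Letting $R\to\infty$ gives the remaining case. For (iii), average \eqref{eq-L1} and \eqref{eq-L2} over a period.
\end{proof}

The last sentence of the next theorem extends two of the nonoccurrence results of \cite[Section 3]{LZ} to arbitrary media.

\begin{theorem}\label{thm-non}
If $\Lambda(\cD)<0$, then $u^*$ is asymptotically stable in every medium of type $\cD$ on every domain. This applies when $\rho(T_0)<1$ and either $\cD=\cD_1$ or $A(t)$ is cooperative for all $t$.
\end{theorem}

\begin{proof}
The first claim follows from Lemmas~\ref{lem-nonlinear} and \ref{lem-energy}. If $\rho(T_0)<e^{\lambda\omega}$, then
\[
P(t)=\int_t^\infty e^{-2\lambda(s-t)}\Phi(s,t)^T\Phi(s,t)\,ds
\]
solves \eqref{eq-L1}. This settles the case $\cD=\cD_1$.

In the cooperative case, add a small $\eta>0$ to every entry of $A$ and call the result $A_\eta$. By the Perron--Frobenius theorem there are $\lambda<0$ and positive periodic solutions of $y'=(A_\eta-\lambda I)y$ and $\psi'=-(A_\eta-\lambda I)^T\psi$. Let $P=\diag(\psi_i/y_i)$. The symmetric matrix $M=P'+PA+A^TP-2\lambda P$ has nonnegative off-diagonal entries, and $My\le0$ componentwise. Hence $M\preceq0$.
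\end{proof}

\section{Criteria for Turing instability}\label{sec-crit}

We now show that Lemma~\ref{lem-energy} cannot be improved. We first describe what it means for the Lyapunov inequalities to have no solution, and then turn this description into a medium.

\subsection{A class of periodic Lyapunov inequalities}

Call a symmetric matrix function $P(t)$ \emph{dissipative} if it is $\omega$-periodic and $P(t)[y(t)]$ is nonincreasing for every solution of \eqref{eq-ode}. No continuity is required. The following compactness lemma allows the matrices $P_k$ to degenerate as $k\to\infty$.

\begin{lemma}\label{lem-compact}
Let $P_k$ be dissipative and positive definite, and let $\eta_k\to0$. Suppose that for each $\tau$ in a dense subset of $\R$ and all sufficiently large $k$,
\begin{equation}\label{eq-pulse}
P_k(t)\bigl[\Phi(t,\tau)e^{-\sigma D(\tau)}\Phi(\tau,s)y\bigr]\le(1+\eta_k)P_k(s)[y]
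\end{equation}
whenever $s<\tau<t$, $\sigma\ge0$, $D\in\cD$ and $y\in\R^m$. Then $\Lambda(\cD)\le0$.
\end{lemma}

\begin{proof}
Call a family of subspaces $V(t)=\Phi(t,0)V(0)$ \emph{invariant} if it is $\omega$-periodic and $D(t)V(t)\subset V(t)$ for all $t$ and all $D\in\cD$. The orthogonal projection $\pi_V(t)$ onto $V(t)$ is then $C^1$ and periodic. It commutes with $D(t)$ because $D(t)$ is symmetric.

We claim that for every invariant family $V$ and every $\lambda>0$ there is a periodic symmetric matrix function $P$, locally of bounded variation, such that
\begin{enumerate}
\item[(a)] $P=\pi_VP\pi_V\succeq c\,\pi_V$ for some $c>0$;
\item[(b)] \eqref{eq-L2} holds outside a countable set of times;
\item[(c)] $(P[y])'\le2\lambda P[y]$ in the sense of distributions, for every solution of \eqref{eq-ode} with $y(t)\in V(t)$.
\end{enumerate}
We use induction on $\dim V$, the case of dimension zero being trivial.

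Consider the forms $Q_k(t)[\xi]=P_k(t)[\Phi(t,0)\xi]$ on $V(0)$. After multiplying $P_k$ by a constant, we may assume that $\tr Q_k(0)=1$. These forms are nonincreasing in $t$ and satisfy $Q_k(t+\omega)[\xi]=Q_k(t)[T_0\xi]$, so they are locally uniformly bounded. By Helly's theorem, a subsequence converges pointwise to a family $Q(t)\succeq0$ with the same properties, and $Q(0)\ne0$. The null spaces of $Q(t)$ increase with $t$, and their dimension is periodic. They therefore coincide with one proper subspace $W(0)$ of $V(0)$, and $T_0W(0)=W(0)$.

Passing to the limit in \eqref{eq-pulse} and using continuity in $\tau$, we obtain
\begin{equation}\label{eq-limit}
Q(t)\bigl[\Phi(0,\tau)e^{-\sigma D(\tau)}\Phi(\tau,0)\xi\bigr]\le Q(s)[\xi]\qquad\text{for all }s<\tau<t,\ \xi\in V(0).
\end{equation}
Taking $\xi\in W(0)$ shows that $W(t)=\Phi(t,0)W(0)$ is an invariant family. Define
\[
\widetilde P(t)[y]=Q(t)[\Phi(0,t)\pi_V(t)y].
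\]
This matrix function is periodic. At a continuity point $\tau$ of $Q$, let $s,t\to\tau$ in \eqref{eq-limit} and differentiate at $\sigma=0$. This shows that $\widetilde P$ satisfies (b). Since $Q(t)\succeq Q(\omega)$ on $[0,\omega]$, we also have
\begin{equation}\label{eq-coercive}
\widetilde P[y]\ge c\,|y-\pi_Wy|^2,\qquad y\in V(t).
\end{equation}

Let $P_W$ be given by the induction hypothesis for $W$ and $\lambda/2$. For a solution $y(t)\in V(t)$ of \eqref{eq-ode}, the function $w=\pi_Wy$ satisfies $w'=Aw+f$, where
\[
f=(\pi_W'+\pi_WA-A\pi_W)y\in W(t).
\]
The matrix in parentheses annihilates $W(t)$, so $|f|\le C\widetilde P[y]^{1/2}$ by \eqref{eq-coercive}. As $P_W[y]=P_W[w]$, the product rule gives
\[
(P_W[y])'\le\lambda P_W[y]+2w^TP_Wf\le2\lambda P_W[y]+C'\widetilde P[y].
\]
Since $(\widetilde P[y])'\le0$, the matrix $P=\widetilde P+\theta P_W$ satisfies (a)--(c) if $\theta>0$ and $\theta C'\le2\lambda$. This proves the claim.

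Now take $V=\R^m$ and mollify $P$ in $t$. Since $P$ is bounded and $A$ is uniformly continuous, the mollified matrix satisfies \eqref{eq-L1} up to a uniformly small error. If $\cD=\cD_R$, it satisfies \eqref{eq-L2} exactly. If $\cD=\{D\}$, it satisfies \eqref{eq-L2} up to a uniformly small error, which we remove by adding a small multiple of $I$. Since $P\succeq cI$, the remaining errors are absorbed by an arbitrarily small increase of $\lambda$. Thus $\Lambda(\cD)\le\lambda$ for every $\lambda>0$.
\end{proof}

Let $\mathcal C(\tau)$ be the closure of $\{e^{-\sigma D(\tau)}:\sigma\ge0,\ D\in\cD\}$. This is a compact set of diagonal matrices containing $I$. Given $n$, we write $t_l=l\omega/n$ and $\Phi_l=\Phi(t_{l+1},t_l)$, and we read the indices of matrices modulo $n$.

\begin{lemma}\label{lem-dual}
Suppose that $\Lambda(\cD)>0$. Then there are integers $n,q$, vectors $\xi_{lj}\in\R^m$ and matrices $C_{lj}\in\mathcal C(t_l)$, for $0\le l<n$ and $1\le j\le q$, with the following property. The $m\times q$ matrices
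\[
X_l=(\xi_{l1},\dots,\xi_{lq}),\qquad Y_l=\Phi_l\,(C_{l1}\xi_{l1},\dots,C_{lq}\xi_{lq})
\]
are nonzero, and $X_l=Y_{l-1}B_l$ for some $q\times q$ matrices $B_l$ with $\|B_l\|\le1$.
\end{lemma}

\begin{proof}
For $n=2^k$, consider the following inequalities for symmetric matrices $\Pi_0,\dots,\Pi_{n-1}$:
\begin{equation}\label{eq-discrete}
\Pi_l[\xi]>0,\qquad\Pi_l[\xi]-\Pi_{l+1}[\Phi_lC\xi]>0\qquad(|\xi|=1,\ C\in\mathcal C(t_l)).
\end{equation}
If they have a solution, put $P_k(t)[y]=\Pi_{l+1}[\Phi(t_{l+1},t)y]$ for $t\in(t_l,t_{l+1}]$. Then $P_k$ is dissipative and satisfies \eqref{eq-pulse}, with $\eta_k=0$, whenever $\tau$ is a grid point. By Lemma~\ref{lem-compact}, there must be an $n$ for which \eqref{eq-discrete} has no solution.

The left-hand sides of \eqref{eq-discrete} form a compact set of linear functionals on a finite-dimensional space. By the separation theorem, a convex combination of finitely many of them vanishes. Absorb the weights into the vectors $\xi$, and add zero vectors so that their number is the same for all $l$. The coefficient of $\Pi_l$ then gives
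\[
Z_l+X_lX_l^T-Y_{l-1}Y_{l-1}^T=0,\qquad Z_l\succeq0,\qquad\sum_l\tr(Z_l+X_lX_l^T)=1 .
\]
In particular $|X_l^Ty|\le|Y_{l-1}^Ty|$ for all $y$, so $X_l^T=B_l^TY_{l-1}^T$ for a contraction $B_l$. If one of the matrices $X_l,Y_l$ vanished, then cyclically all of them would, and so would all $Z_l$. This contradicts the last identity.
\end{proof}

\subsection{Operators realized in short time}

Fix a time $\tau$. A \emph{step of duration} $h>0$ is the solution operator on $H^m$, over a time interval of length $h$, of an autonomous Neumann problem. We treat two cases in parallel, modulation and stirring.
\begin{itemize}
\item[(M)] $\partial_tw=D(\tau)\nabla\cdot(\delta\nabla w)$, where $D\in\cD$ and $\delta\in C^\infty(\overline\Omega)$ is positive.
\item[(S)] $\partial_tw+v\cdot\nabla w=\eps D(\tau)\Delta w$, where $v\in C_c^\infty(\Omega;\R^N)$ is divergence free. In this case $\cD=\{D\}$ and $\eps>0$ is fixed.
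\end{itemize}
In either case, a \emph{protocol} is a finite product of steps, and its duration is the sum of their durations. Let $\cS(\tau)$ be the set of strong limits of sequences of protocols whose durations tend to zero.

Every step is a contraction. On contractions the strong topology is metrizable and multiplication is continuous. Hence $\cS(\tau)$ is a strongly closed semigroup. Let $L$ denote $-\Delta$ with Neumann conditions. In both cases $e^{-sD(\tau)L}$ is a step of duration $O(s)$, so a diagonal argument gives
\begin{equation}\label{eq-closure}
\left.\begin{aligned}&S_k,S_k'\in\cS(\tau),\quad s_k\to0,\\&S_k'\,e^{-s_kD(\tau)L}\,S_k\to S\ \text{strongly}\end{aligned}\right\}\ \Longrightarrow\ S\in\cS(\tau).
\end{equation}

A \emph{Markov operator} is a positivity preserving operator $K$ on $H$ with $K1=K^*1=1$. It is a contraction. The exchanges in Step 1 of the next proof follow \cite{BG} in case (S) and \cite{KF,FR} in case (M).

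\begin{lemma}\label{lem-markov}
In both cases, $\cS(\tau)$ contains every Markov operator.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $Q,Q'$ be congruent open cubes with a common face and with closures in $\Omega$. We show that $\cS(\tau)$ contains an operator, the same on all components, which exchanges $1_Q$ and $1_{Q'}$ and fixes every function vanishing on $Q\cup Q'$.

Consider case (S). Let $v$ be a smooth compactly supported divergence-free field with time-one map $\psi$. The step with field $v/h$ and duration $h$ converges strongly to $f\mapsto f\circ\psi^{-1}$ as $h\to0$. Indeed, for $f\in C_c^\infty(\Omega)$ the transported function solves the time-rescaled equation up to an error $O(h)$, and such $f$ are dense.

Choose coordinates so that the two cubes form the box $(-2a,2a)\times(-a,a)^{N-1}$, and put
\[
\Psi=\cos\frac{\pi x_1}{4a}\cos\frac{\pi x_2}{2a}.
\]
For $0<c<1$, the curve $\{\Psi=c\}$ is a closed orbit of $\nabla^\perp\Psi=(-\partial_2\Psi,\partial_1\Psi,0,\dots,0)$, with smooth period $T(c)$. The half-turn $(x_1,x_2)\mapsto-(x_1,x_2)$ commutes with this flow and preserves each orbit, so it advances each orbit by half a period. For a cutoff $\chi\in C_c^\infty((0,1)\times(-a,a)^{N-2})$, the field
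\[
v=\tfrac12T(\Psi)\,\chi(\Psi,x_3,\dots,x_N)\,\nabla^\perp\Psi,
\]
extended by zero outside the box, is divergence free. Its time-one map is the half-turn wherever $\chi=1$. Letting the set $\{\chi=1\}$ exhaust the domain of $\chi$ gives the required operator.

Consider case (M). For a set $G$, let $E_G$ replace a function on $G$ by its mean over $G$ and leave it unchanged elsewhere. Suppose first that $G\Subset\Omega$ is open and connected, with $|\partial G|=0$. Choose smooth $\delta_k>0$ equal to $k$ on $G$ and to $1/k$ outside the $1/k$-neighborhood of $G$. Put $L_k=-\nabla\cdot\delta_k\nabla$, and let $d>0$. If $\phi$ is smooth and constant near $\overline G$, then
\[
\|e^{-dL_k}\phi-\phi\|^2\le d\int_\Omega\delta_k|\nabla\phi|^2\to0 .
\]
Such functions are dense in the range of $E_G$. If instead $E_Gf=0$, put $w_k=e^{-2dL_k}f$. Then $k\int_G|\nabla w_k|^2\le\|f\|^2/d$, so every weak limit point of $w_k$ is constant on $G$. Hence $\|e^{-dL_k}f\|^2=\langle w_k,f\rangle\to0$. Thus $e^{-D(\tau)L_k}\to E_G$ strongly. The duration of these steps can be made arbitrarily small by scaling $\delta_k$, so $E_G\in\cS(\tau)$.

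Cut $Q$ and $Q'$ into congruent slabs $G_1,\dots,G_r$ and $G_1',\dots,G_r'$. Since $N\ge2$, any two slabs can be joined by an open tube of arbitrarily small measure. Therefore $E_{G_i\cup G_j'}\in\cS(\tau)$. Apply these operators to $1_Q$ for all pairs $(i,j)$ in lexicographic order. Regard the mass as carried by particles, which choose one of the two slabs by a fair coin at each averaging. A particle starting in $G_i$ first takes part in the averaging $(i,1)$. The second index of its next averaging increases by one if it chooses the slab in $Q$, and the first index increases by one otherwise. It therefore ends in $Q$ exactly when at least $r$ of the first $2r-i$ tosses are of the former kind. By Chebyshev's inequality this has probability at most $2r/i^2$. The fraction of the mass left in $Q$ is thus at most
\[
\frac1r\sum_{i=1}^r\min\{1,2r/i^2\}\le2\sqrt{2/r}.
\]
Compose this product of averages on both sides with $E_QE_{Q'}$. The result fixes $1_Q+1_{Q'}$, and its limit as $r\to\infty$ is the required operator.

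\emph{Step 2.} Let $K$ be a Markov operator. For $p\ge1$, let $Q_1,\dots,Q_r$ be the dyadic cubes of side $2^{-p}$ with closures in $\Omega$, and let $e_p=1-\sum_a|Q_a|$, so that $e_p\to0$. The numbers $m_{ab}=\langle1_{Q_a},K1_{Q_b}\rangle$ are nonnegative. Their row and column sums are at most $|Q_1|$, and their total is at least $1-2e_p$.

Subdivide the cubes into dyadic cubes of measure $\theta\le2^{-p}r^{-2}$. There is a permutation of the small cubes that moves at least $\lfloor m_{ab}/\theta\rfloor$ of them from $Q_b$ to $Q_a$, for all $a,b$. If $\theta$ is small, they all belong to one face-connected family of cubes with closures in $\Omega$. Exchanges of adjacent cubes generate all permutations of such a family. By Step 1, some $K_p\in\cS(\tau)$ realizes our permutation on indicator functions. The numbers $m_{ab}'=\langle1_{Q_a},K_p1_{Q_b}\rangle$ satisfy $m_{ab}'\ge m_{ab}-\theta$ and have total at most $1$. Hence
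\[
\sum_{a,b}|m_{ab}'-m_{ab}|\le2e_p+2r^2\theta\to0,
\]
and $K_p\to K$ weakly. For $s>0$ the operator $e^{-sD(\tau)L}$ is compact, so $e^{-sD(\tau)L}K_p\to e^{-sD(\tau)L}K$ strongly. Letting $s\to0$ along a diagonal sequence, we obtain $K\in\cS(\tau)$ from \eqref{eq-closure}.
\end{proof}

We now regard $\Omega$ as a probability space and introduce Gaussian variables on it. Since $N\ge2$, the conditional distribution of $x_2$ given $x_1$ has no atoms. The corresponding conditional distribution function is therefore uniformly distributed on $(0,1)$ and independent of $x_1$. Composing it with a suitable Borel map, we obtain
\[
z=(z_1,\dots,z_q):\Omega\to\mathbb C^q,
\]
independent of $x_1$, whose real and imaginary parts are $2q$ independent standard Gaussian variables. Put $g=\re z$. To a real $m\times q$ matrix $X$ we associate the function $Xg\in H^m$, which vanishes only if $X=0$.

\begin{lemma}\label{lem-gauss}
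In both cases, $\cS(\tau)$ contains the following operators, which do not depend on $\eps$.
\begin{enumerate}
\item[(i)] For each real $q\times q$ matrix $B$ with $\|B\|<1$, a compact operator $K_B$ such that $K_B(Xg)=XBg$ for all $X$.
\item[(ii)] For each $j\le q$ and $C\in\mathcal C(\tau)$, an operator $S_{j,C}$ such that $S_{j,C}(Xg)=X'g$ for all $X$. Here $X'$ is obtained from $X$ by multiplying its $j$th column by $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\gamma$ for the standard Gaussian measure on $\R^q$ or $\mathbb C^q$.

(i) Consider the Mehler operator \cite[Chapter 4]{Janson}
\[
\Gamma_Bf(y)=\int f\bigl(By+(I-BB^T)^{1/2}y'\bigr)\,d\gamma(y')
\]
on $L^2(\R^q,\gamma)$. It is Markov and sends the $j$th coordinate function to $(By)_j$. If $\|B\|<r<1$, then $\Gamma_B=\Gamma_{rI}\Gamma_{B/r}$. The operator $\Gamma_{rI}$ multiplies the Hermite polynomials of degree $p$ by $r^p$, so $\Gamma_B$ is compact. Let $Jf=f\circ g$. Then $K_B=J\Gamma_BJ^*$ is a compact Markov operator on $H$ with the required action, and Lemma~\ref{lem-markov} applies.

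(ii) For $k\ge0$, let $z^{(k)}$ be obtained from $z$ by replacing $z_j$ with $e^{\mathrm ikx_1}z_j$. Since $z$ is independent of $x_1$ and $\gamma$ is rotation invariant, $z^{(k)}$ has distribution $\gamma$. Thus $J_kf=f\circ z^{(k)}$ defines an isometry from $L^2(\mathbb C^q,\gamma)$ into $H$, and $J_kJ_0^*$ and $J_0J_k^*$ are Markov operators.

After complexification, $L^2(\mathbb C^q,\gamma)$ is the orthogonal sum of the spaces $F_p$, $p\in\mathbb Z$, spanned by the monomials $z^a\bar z^b$ with $a_j-b_j=p$. For $f\in F_p$ we have $J_kf=e^{\mathrm ipkx_1}J_0f$. If $\phi\in C_c^\infty(\Omega)$, then
\[
\bigl\|(k^{-2}L-p^2)(e^{\mathrm ipkx_1}\phi)\bigr\|=O(1/k).
\]
By the spectral theorem and density, it follows that for every $\phi\in H$ and $s\ge0$,
\[
\bigl\|(e^{-sL/k^2}-e^{-sp^2})(e^{\mathrm ipkx_1}\phi)\bigr\|\to0\qquad(k\to\infty).
\]
For $0\le c\le1$, let $M_c$ act on $F_p$ as multiplication by $c^{p^2}$, with $0^0=1$. If $C=\diag(c_i)=e^{-\sigma D(\tau)}$, we conclude that
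\[
(J_0J_k^*)\,e^{-\sigma D(\tau)L/k^2}\,(J_kJ_0^*)\longrightarrow S_{j,C}:=\diag\bigl(J_0M_{c_i}J_0^*\bigr)
\]
strongly. By Lemma~\ref{lem-markov} and \eqref{eq-closure}, $S_{j,C}\in\cS(\tau)$. Since $M_c$ is strongly continuous in $c$, this extends to all $C\in\mathcal C(\tau)$. Finally, $\re z_j\in F_1\oplus F_{-1}$, while the real parts of the other coordinates lie in $F_0$. This gives the stated action.
\end{proof}

Strong convergence alone does not control spectra. The next lemma shows that one compact factor is enough to pass from these limit operators to a genuine medium.

\begin{lemma}\label{lem-assemble}
Let $S_l\in\cS(t_l)$ for $0\le l<n$; in case (S), assume this for every $\eps>0$. Suppose that $S_0$ is compact, and let $\rho_0<\rho(\mathcal G)$, where
\[
\mathcal G=\Phi_{n-1}S_{n-1}\cdots\Phi_1S_1\Phi_0S_0 .
\]
In case (M), there is a medium $(\bD,0)$ of type $\cD$ with $\rho(\mathcal T)>\rho_0$. In case (S), for every sufficiently small $\eps$ there is a medium $(\eps D,v)$ with $\rho(\mathcal T)>\rho_0$.
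\end{lemma}

\begin{proof}
Fix $D_0\in\cD$, and let $U_\eps(t,s)$ be the evolution operator of \eqref{eq-lin} in the medium $(\eps D_0,0)$. It is compact for $t>s$. An expansion in Neumann eigenfunctions shows that $U_\eps(t,s)\to\Phi(t,s)$ strongly as $\eps\to0$. Let $\mathcal G_\eps$ be obtained from $\mathcal G$ by replacing each $\Phi_l$ with $U_\eps(t_{l+1},t_l)$. Since $S_0$ is compact, $\mathcal G_\eps\to\mathcal G$ in norm. Hence $\rho(\mathcal G_\eps)>\rho_0$ for all small $\eps$. Fix such an $\eps$.

For each $l$ choose protocols converging strongly to $S_l$, with durations $h$ tending to zero. Modify the medium $(\eps D_0,0)$ on $[t_l,t_l+h]$ by inserting the coefficients of the protocol, with $D(t)$ in place of $D(t_l)$, and extend periodically. We check that the evolution operator of \eqref{eq-lin} over this interval differs from the protocol by $o(1)$ in norm, however large $\delta$ or $v$ may be.

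By Duhamel's formula, the term $A(t)w$ contributes $O(h)$. If $\cD=\cD_R$, there is no other error. If $\cD=\{D\}$, let $d_*$ be a positive lower bound for the diagonal entries of $D$, and let $\theta$ be the maximum of $\|D(t)-D(t_l)\|$ on the interval. Put $\delta=\eps$ in case (S). Let $w$ and $w+e$ be the solutions without reaction and with the same initial value $w_0$, for $D(t_l)$ and $D(t)$ respectively. Then
\[
\frac12\frac d{dt}\|e\|^2+d_*\int_\Omega\delta|\nabla e|^2\le\theta\int_\Omega\delta|\nabla w||\nabla e|,\qquad\iint\delta|\nabla w|^2\le\frac{\|w_0\|^2}{2d_*}.
\]
These inequalities give $\|e\|\le\theta\|w_0\|/(2d_*)$, and $\theta\to0$ with $h$.

Let $h_0=\omega/(2n)$, and start the period at time $-h_0$. The period maps of the modified media converge strongly to
\[
U_\eps(\omega-h_0,t_{n-1})S_{n-1}\cdots U_\eps(t_1,t_0)S_0\,U_\eps(0,-h_0).
\]
The convergence is in norm, because all these maps begin with the same compact factor $U_\eps(-h_0/2,-h_0)$. The limit is a cyclic permutation of the factors of $\mathcal G_\eps$, so it has the same spectral radius. Therefore one of the modified media has $\rho(\mathcal T)>\rho_0$.

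This medium has finitely many jumps in time. Remove them by smooth convex interpolation of $\bD$ (of $\delta$, if $\cD=\{D\}$) or of $v$ on a small union $I$ of time intervals. This preserves the type of the medium, and the coefficients remain uniformly bounded and elliptic. By the energy inequality, the square of the $L^2$ norm of the change in a solution $w$ is at most $C\int_I\|w\|_{H^1}^2\,dt$, which tends to zero as $I$ shrinks. The period maps thus converge strongly. The same compact factor again gives convergence in norm, so $\rho(\mathcal T)>\rho_0$ persists.
\end{proof}

\subsection{Necessary and sufficient conditions}

We can now compute the largest growth rate exactly.

\begin{theorem}\label{thm-main}
Let (A1) and (A3) hold, and let $N\ge2$.
\begin{enumerate}
\item[(i)] $\Lambda(\cD)$ is the supremum of $\mu(\bD,0)$ over all media $(\bD,0)$ of type $\cD$. In particular,
\[
\Lambda(D)=\sup_\delta\mu(\delta D,0),
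\]
where $\delta(t,x)$ ranges over the smooth positive $\omega$-periodic functions.
\item[(ii)] We have
\[
\Lambda(D)=\lim_{\eps\to0^+}\ \sup_v\,\mu(\eps D,v),
\]
where $v(t,x)$ ranges over the smooth $\omega$-periodic divergence-free fields vanishing near $\partial\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are given by Lemma~\ref{lem-energy}. For the lower bounds, let $\lambda<\Lambda(\cD)$. Replacing $A$ by $A-\lambda I$, we may assume that $\lambda=0$. Take $n$, $q$, $C_{lj}$, $X_l$, $Y_l$ and $B_l$ from Lemma~\ref{lem-dual}. For $0<r<1$, define
\[
S_l=S_{q,C_{lq}}\cdots S_{1,C_{l1}}\,K_{rB_l}.
\]
By Lemma~\ref{lem-gauss}, $S_l$ is compact and belongs to $\cS(t_l)$ in both cases. Moreover,
\[
K_{rB_l}(Y_{l-1}g)=rX_lg,\qquad\text{and hence}\qquad\Phi_lS_l(Y_{l-1}g)=rY_lg .
\]
Consequently, the operator $\mathcal G$ of Lemma~\ref{lem-assemble} satisfies
\[
\mathcal G(Y_{n-1}g)=r^n\,Y_{n-1}g\ne0 .
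\]
That lemma, with $\rho_0=r^{n+1}$, provides media with $\mu>(n+1)\omega^{-1}\log r$. In case (S) it does so for all sufficiently small $\eps$. Since $n$ does not depend on $r$, letting $r\to1$ completes the proof.
\end{proof}

\begin{theorem}\label{thm-turing}
Let (A1) and (A2) hold, let $N\ge2$, and let $D(t)$ be as in (A3). The following statements are equivalent.
\begin{enumerate}
\item[(i)] For some $\lambda>0$, the inequalities \eqref{eq-L1}--\eqref{eq-L2} with $\cD=\{D\}$ have no periodic positive definite solution.
\item[(ii)] On $\Omega$, there is a modulation $\delta(t,x)>0$ with $\mu(\delta D,0)>0$.
\item[(iii)] On every sufficiently large dilate $\beta\Omega$, there is a flow $v$ with $\mu(D,v)>0$.
\item[(iv)] On some domain, some medium of type $\{D\}$ has $\mu>0$.
\end{enumerate}
A Turing instability occurs in the media of (ii)--(iv). These statements hold for $D$ if and only if they hold for $D^{-1}$.
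\end{theorem}

\begin{proof}
Statement (i) says that $\Lambda(D)>0$. It implies (ii) and (iii) by Theorem~\ref{thm-main}, since dilation by $\beta=\eps^{-1/2}$ transforms $(\eps D,v)$ into $(D,\beta v(t,x/\beta))$. Each of these implies (iv), and (iv) implies (i) by Lemma~\ref{lem-energy}. The last two claims follow from Lemmas~\ref{lem-nonlinear} and \ref{lem-prop}(i).
\end{proof}

\begin{remark}
The criterion decides whether a destabilizing medium exists. It does not decide the stability of a prescribed medium, and the proof gives no bound on the contrast of $\delta$ or the speed of $v$. When $\Lambda(D)=0$, it excludes unstable multipliers but makes no claim about nonlinear stability. For $N=1$ there are no nonzero flows, and Theorem~\ref{thm-main}(ii) fails by the example in Section~\ref{sec-SJ}. We do not know whether part (i) holds for $N=1$.
\end{remark}

We give three consequences. The first determines the critical diffusion ratio. Under (A2), inequality \eqref{eq-L1} has periodic positive definite solutions for each $\lambda>0$. Let $\kappa_\lambda$ be the infimum of $\max_t\kappa(P(t))$ over these solutions, and put $\kappa_*=\sup_{\lambda>0}\kappa_\lambda$.

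\begin{corollary}\label{cor-ratio}
Let (A2) hold, and define
\[
R_*=\frac{1+\sqrt{1-\kappa_*^2}}{1-\sqrt{1-\kappa_*^2}}\in[1,\infty].
\]
If $R>R_*$, then a Turing instability occurs in some medium without flow satisfying $d_i(t,x)\le R\,d_j(t,x)$ for all $i,j$. If $R<R_*$, then $\mu\le0$ in every medium satisfying these inequalities.
\end{corollary}

\begin{proof}
The function $2\sqrt R/(1+R)$ decreases on $[1,\infty]$ and equals $\kappa_*$ at $R_*$. By Lemma~\ref{lem-prop}(ii), $\Lambda(\cD_R)>0$ for $R>R_*$, and $\Lambda(\cD_R)\le0$ for $R<R_*$. Apply Theorem~\ref{thm-main}(i) and Lemma~\ref{lem-energy}.
\end{proof}

The second consequence shows that, under stirring, constant diffusion rates can do everything that variable rates can.

\begin{corollary}\label{cor-const}
Let $\widehat D_R=\diag(1,R,\dots,R^{m-1})$. Then $\Lambda(\widehat D_R)\to\Lambda(\cD_\infty)$ as $R\to\infty$. Hence some constant diffusion rates and some flow give $\mu>0$ if and only if, for some $\lambda>0$, inequality \eqref{eq-L1} has no periodic positive diagonal solution.
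\end{corollary}

\begin{proof}
Clearly $\Lambda(\widehat D_R)\le\Lambda(\cD_\infty)$. Suppose that $\Lambda(\widehat D_{R_k})<\lambda$ along a sequence $R_k\to\infty$. We may assume that $\lambda=0$. Let $P_k=(p_{ij})$ be corresponding Lyapunov matrices of rate $0$. The principal minors of order two in \eqref{eq-L2} give $|p_{ij}|\le2R_k^{-1/2}\sqrt{p_{ii}p_{jj}}$ for $i\ne j$. Thus $P_k$ lies between $1-\theta_k$ and $1+\theta_k$ times its diagonal part, where $\theta_k=2mR_k^{-1/2}$. It follows that \eqref{eq-pulse} holds for $\cD_\infty$, with $1+\eta_k=(1+\theta_k)/(1-\theta_k)$. Lemma~\ref{lem-compact} gives $\Lambda(\cD_\infty)\le0$. The second claim follows from Theorem~\ref{thm-main}(ii) and Lemma~\ref{lem-energy}.
\end{proof}

The third consequence concerns two species. The slope $Z=y_2/y_1$ of a solution of \eqref{eq-ode} satisfies a Riccati equation. The sufficient condition of \cite{LZ} uses positive solutions of such equations. The exact criterion uses complex approximate solutions, and needs no assumption on signs or on the order of the diffusion rates.

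\begin{corollary}\label{cor-riccati}
Let $m=2$, $A(t)=\begin{pmatrix}a&b\\c&e\end{pmatrix}$ and $D(t)=\diag(d_1,d_2)$. Then
\[
\Lambda(D)=\frac1{2\omega}\int_0^\omega(a+e)\,dt+\frac1{2\omega}\inf_Z\int_0^\omega\frac{|Z'-c-(e-a)Z+bZ^2|}{\im Z}\,dt,
\]
where the infimum is over the $\omega$-periodic $C^1$ functions $Z:\R\to\mathbb C$ with
\begin{equation}\label{eq-wedge}
\im Z>0,\qquad|\re Z|\le\frac{2\sqrt{d_1d_2}}{d_1+d_2}\,|Z| .
\end{equation}
\end{corollary}

\begin{proof}
Every positive definite form can be written uniquely as $P[y]=p\,|y_2-Zy_1|^2/\im Z$, with $p>0$ and $\im Z>0$. Condition \eqref{eq-L2} then becomes \eqref{eq-wedge}. Put
\[
E=\frac{Z'-c-(e-a)Z+bZ^2}{\im Z},\qquad\ell=y_2-Zy_1,
\]
where $y$ is a nonzero real solution of \eqref{eq-ode}. Differentiation gives
\[
\ell'=(e-bZ)\ell+E\im\ell,\qquad(\log\im Z)'=\im E+e-a-2b\re Z .
\]
Therefore
\[
(\log P[y])'=p'/p+a+e-\im(E\bar\ell/\ell).
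\]
At a fixed time, $\ell$ can be any nonzero complex number. Hence \eqref{eq-L1} is equivalent to $p'/p+a+e+|E|\le2\lambda$. This has a periodic positive solution $p$ exactly when the mean of $a+e+|E|$ is at most $2\lambda$.
\end{proof}

\subsection{The autonomous case}

Let $u^*$ now be an equilibrium of autonomous kinetics, so that $A$ is constant. For constant $D$, Lemma~\ref{lem-prop}(iii) reduces the criterion to two linear matrix inequalities of order $m$, which can be tested by semidefinite programming. For two species they can be solved explicitly. Let $s(\cdot)$ denote the largest real part of an eigenvalue.

\begin{proposition}\label{prop-two}
Let $m=2$, and let $A$ and $D$ be constant. Then
\[
\Lambda(D)=\sup_{\alpha\ge0}\max\bigl\{s(A-\alpha D),\,s(A-\alpha D^{-1})\bigr\}.
\]
If $\tr A<0<\det A$, then $\Lambda(D)$ has the sign of
\begin{equation}\label{eq-symmetric}
\max\{d_2a+d_1e,\ d_1a+d_2e\}-2\sqrt{d_1d_2\det A}.
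\end{equation}
\end{proposition}

\begin{proof}
The rate of any Lyapunov matrix is an upper bound for both spectral bounds, by Lemma~\ref{lem-prop}. For the reverse inequality we use the theorem of Shorten and Narendra \cite{SN}. It states that two real Hurwitz matrices $A_1,A_2$ of order two have a common strict quadratic Lyapunov function if and only if $A_1+\alpha A_2$ and $A_1+\alpha A_2^{-1}$ are Hurwitz for all $\alpha\ge0$. Apply it to $A_1=A-\lambda I$ and $A_2=-D$, where $\lambda$ exceeds the supremum. The last claim follows by minimizing $\det(A-\alpha D)$ and $\det(A-\alpha D^{-1})$ over $\alpha\ge0$.
\end{proof}

The first entry of the maximum in \eqref{eq-symmetric} gives Turing's condition. The second gives the inverted condition found for strong shear in \cite{BMK}. Thus, for two species with autonomous kinetics, no incompressible flow whatsoever can create an instability outside these two regions.

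The media constructed so far depend on time. If each species may have its own spatial profile, time dependence is unnecessary. Recall that $A$ is \emph{Volterra--Lyapunov stable} if $PA+A^TP\prec0$ for some positive diagonal $P$. The proof below approximates a network by thin insulating layers; a general theory of such limits is given in \cite{CS}.

\begin{theorem}\label{thm-static}
Let $A$ be constant and $N\ge2$. Then $\Lambda(\cD_\infty)$ is the supremum of $\mu(\bD,0)$ over all smooth time-independent $\bD=\diag(d_1(x),\dots,d_m(x))$ with positive entries. In particular, some such medium has $\mu>0$ if and only if $A-\lambda I$ fails to be Volterra--Lyapunov stable for some $\lambda>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-energy} and a shift of $A$, it suffices to assume that $\Lambda(\cD_\infty)>0$ and to find media for which $\nabla\cdot\bD\nabla+A$ has an eigenvalue arbitrarily close to $0$. Fix $0<\theta<\Lambda(\cD_\infty)$.

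\emph{Step 1.} As in \cite{BBP}, there is a nonzero $X\succeq0$ with $(AX)_{ii}\ge\theta X_{ii}$ for all $i$. Otherwise, the diagonals of the matrices $(A-\theta I)X$, with $X\succeq0$ and $\tr X=1$, would form a compact convex set disjoint from the nonnegative orthant. A separating functional could be chosen with positive coefficients, and these would form a diagonal Lyapunov matrix of rate $\theta$.

Let $\zeta:\Omega\to\R^m$ be measurable and uniformly distributed in the unit ball, and put $f=X^{1/2}\zeta$. If $X_{ii}=0$, then $f_i=0$. If $X_{ii}>0$, rotational symmetry shows that the conditional expectation of $f_j$ given $f_i$ is $X_{ji}f_i/X_{ii}$. For every superlevel set $E$ of $f_i$ we therefore have
\[
\int_E(Af)_i\ge\theta\int_Ef_i\ge c_0\min\{|E|,1-|E|\}
\]
with a constant $c_0>0$. The last inequality holds because $\int_Ef_i$ is a concave function of $|E|$ that vanishes at $0$ and $1$ and is positive in between.

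Round each $f_i$ down to a multiple of $\eta>0$ and subtract the mean. The resulting step function $w$ has mean zero and satisfies $|w_i-f_i|\le\eta$. Hence the integral of $(A(w-f))_i$ over $E$ is at most $C\eta\min\{|E|,1-|E|\}$ in modulus. For small $\eta$, it follows that $w\ne0$ and
\begin{equation}\label{eq-flux}
\int_E(Aw)_i>0\quad\text{for every superlevel set $E$ of $w_i$ with }0<|E|<1 .
\end{equation}

\emph{Step 2.} Fix $i$, and let $y_1>\dots>y_r$ be the values that $w_i$ takes on sets of positive measure. Approximate these level sets in measure by finite unions of mutually disjoint closed balls in $\Omega$. Choose $r-1$ concentric spheres inside a ball in $\Omega$. They divide $\Omega$ into $r$ connected regions, which we number from the inside. Since $N\ge2$, a compactly supported diffeomorphism of $\Omega$ carries the balls belonging to $y_a$ into the $a$th region, for all $a$: shrink the balls and move their centers.

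Pulling back the spheres, we obtain smooth domains $G_1\Subset\dots\Subset G_{r-1}\Subset G_r=\Omega$. Their layers $G_a\setminus\overline{G_{a-1}}$, with $G_0=\emptyset$, are connected and approximate the level sets in measure. Replace $w_i$ by the function equal to $y_a$ on the $a$th layer, minus its mean. We do this for every $i$, so accurately that the finitely many inequalities \eqref{eq-flux} persist.

Let $H_i\subset H$ be the space of functions $\phi$ that take a constant value $\phi_a$ on each layer of species $i$. Define
\[
c_a=\frac{\int_{G_a}(Aw)_i}{y_a-y_{a+1}}>0,\qquad q_i(\phi,\psi)=\sum_{a<r}c_a(\phi_a-\phi_{a+1})(\psi_a-\psi_{a+1}).
\]
Testing with the functions $1_{G_a}$ shows that
\begin{equation}\label{eq-network}
q_i(w_i,\psi)=\langle(Aw)_i,\psi\rangle\qquad\text{for all }\psi\in H_i .
\end{equation}
Fix $\beta>\|A\|$. For $h\in H$, let $\mathcal R_ih$ be the minimizer of $q_i(\phi,\phi)+\beta\|\phi\|^2-2\langle h,\phi\rangle$ over $H_i$. Put $\mathcal R=\diag(\mathcal R_i)$, so that $\|\mathcal R\|\le1/\beta$. Then \eqref{eq-network} reads $w=\mathcal R(A+\beta I)w$. Thus the finite-rank operator $(I-\mathcal RA)^{-1}\mathcal R$ has the eigenvalue $1/\beta$.

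\emph{Step 3.} For large $k$, let $d_i^k=c_a/(k|\partial G_a|)$ in the inner collar of width $1/k$ along $\partial G_a$, for $a<r$, and let $d_i^k=k$ elsewhere. Here area is normalized in the same way as volume. The forms $q_i^k(\phi)=\int_\Omega d_i^k|\nabla\phi|^2$ have two properties.
\begin{enumerate}
\item[(a)] Every $\phi\in H_i$ is the $L^2$ limit of functions $\phi^k$ with $q_i^k(\phi^k)\to q_i(\phi,\phi)$.
\item[(b)] If $\|\phi^k\|^2+q_i^k(\phi^k)$ is bounded, then a subsequence converges in $L^2$ to some $\phi\in H_i$, and $\liminf q_i^k(\phi^k)\ge q_i(\phi,\phi)$ along it.
\end{enumerate}
For (a), interpolate linearly across the collars. For (b), note that the layers with the collars removed satisfy uniform Poincar\'e and trace inequalities. On these sets $\int|\nabla\phi^k|^2=O(1/k)$, so along a subsequence $\phi^k$ and its traces converge to constants $\phi_a$. In a collar we have $\int|\nabla\phi^k|^2=O(k)$. Integration along the normals and the Cauchy--Schwarz inequality show that the collar contributes $O(1/k)$ to $\|\phi^k\|^2$, and at least $c_a(\phi_a-\phi_{a+1})^2-o(1)$ to $q_i^k(\phi^k)$.

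Let $\mathcal R_i^k=(\beta-\nabla\cdot d_i^k\nabla)^{-1}$. This operator solves the same minimization problem as $\mathcal R_i$, with $q_i^k$ in place of $q_i$ and $H^1(\Omega)$ in place of $H_i$. By (a) and (b), $\mathcal R_i^kh_k\to\mathcal R_ih$ strongly whenever $h_k\to h$ weakly. As $\mathcal R_i$ is compact, $\mathcal R_i^k\to\mathcal R_i$ in norm. For fixed $k$, the same argument with Rellich's theorem shows that mollifying $d_i^k$ changes $\mathcal R_i^k$ arbitrarily little in norm. We may therefore take $d_i^k$ smooth.

The resolvent of $\nabla\cdot\bD^k\nabla+A$ at $\beta$ is $(I-\mathcal R^kA)^{-1}\mathcal R^k$. It converges in norm to $(I-\mathcal RA)^{-1}\mathcal R$, and so it has an eigenvalue tending to $1/\beta$. Hence $\nabla\cdot\bD^k\nabla+A$ has an eigenvalue tending to $0$.
\end{proof}

\section{Applications}\label{sec-app}

In the first example the instability needs a modulation that depends on both time and position. In the second, the kinetics is stable for all constant diffusion rates in the absence of flow, and yet it can be destabilized.

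\subsection{The Segel--Jackson model with mobile prey}\label{sec-SJ}

Consider the periodic kinetics studied in \cite[Section 5.2]{LZ},
\[
F(t,u)=\Bigl(u_1+\tfrac12u_1^2-(1+\eta\cos30t)u_1u_2,\ \ u_1u_2-u_2^2\Bigr),
\]
where $u_1$ is the prey and $u_2$ is the predator. For $\eta=0$, the equilibrium $(2,2)$ is stable, with
\[
A=\begin{pmatrix}1&-2\\2&-2\end{pmatrix}.
\]
For small $\eta>0$ it continues to a stable periodic solution. Let $D=\diag(d_1,d_2)$ be constant, and first let $\eta=0$. By Proposition~\ref{prop-two}, $\Lambda(D)$ has the sign of
\[
\max\{d_1/d_2,\ d_2/d_1\}-(6+4\sqrt2).
\]
If this number is nonzero, its sign decides the question for all small $\eta>0$ as well. Indeed, a negative rate in \eqref{eq-L1} persists under small changes of $A$, and so does the inequality $\mu>0$ in a fixed medium. In particular, a Turing instability occurs for a suitable modulation or flow when the prey diffuses more than $6+4\sqrt2$ times as fast as the predator.

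For $\eta=0$ and $d_1\ge d_2$, no modulation depending on $x$ alone or on $t$ alone gives $\mu>0$. In the first case, the problem separates into the matrices $A-\alpha D$, $\alpha\ge0$, and these are Hurwitz. In the second case, each mode satisfies $y'=(A-\alpha(t)D)y$ with $\alpha\ge0$. Put $Q=y_1^2-y_1y_2+\frac34y_2^2$. Where $Q\ge\frac34y_2^2$, that is, where $y_1(y_1-y_2)\ge0$, we have
\[
Q'=-y_2^2-2\alpha d_2Q-\alpha(d_1-d_2)y_1(2y_1-y_2)\le0 .
\]
Where $y_1(y_1-y_2)\le0$, we have $y_2(y_1-y_2)\le0$, and so
\[
(y_2^2)'=4y_2(y_1-y_2)-2\alpha d_2y_2^2\le0 .
\]
Thus $\max\{Q,\frac34y_2^2\}$ is nonincreasing, and $\mu\le0$. This Lyapunov function is not quadratic, and Theorem~\ref{thm-main} explains why it gives no protection against a modulation $\delta(t,x)$.

Finally, an unstable mode was found in \cite{LZ} for $D(t)=\diag(1,\,20+18\cos30t)$ and small $\eta>0$. Hence $\Lambda(D)>0$ in that case. Since $D^{-1}$ is a positive multiple of $\diag(20+18\cos30t,\,1)$, Theorem~\ref{thm-turing} shows that the same periodic solution is also Turing unstable, in a suitable medium, when the two rates are interchanged.

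\subsection{A three-species Lotka--Volterra model}

Let $F_i(u)=u_i\sum_ja_{ij}(u_j-1)$, where
\[
A=(a_{ij})=\begin{pmatrix}-1&1&0\\0&-1&3\\5&-5&-1\end{pmatrix}.
\]
This matrix is the Jacobian at $u^*=(1,1,1)$. For a constant $D=\diag(d_i)\ge0$, put $k_i=1+d_i$. The characteristic polynomial of $A-D$ is $z^3+c_1z^2+c_2z+c_3$, where
\begin{gather*}
c_1=k_1+k_2+k_3,\qquad c_2=k_1k_2+k_1k_3+k_2k_3+15,\\
c_3=k_1k_2k_3+15(k_1-1).
\end{gather*}
Since $c_1>0$ and $c_1c_2\ge9k_1k_2k_3+15k_1>c_3>0$, the matrix $A-D$ is Hurwitz. The classical theory therefore predicts no Turing instability for any diffusion rates.

Now let $\xi_1=(7,4)$, $\xi_2=(10,0)$ and $\xi_3=(4,10)$. Their squared lengths are $65$, $100$ and $116$, and the three numbers $\langle\xi_i,\sum_ja_{ij}\xi_j\rangle$ are $5$, $20$ and $24$. If $\diag(p_i)$ is a Lyapunov matrix of rate $\lambda$, then
\[
5p_1+20p_2+24p_3\le\lambda(65p_1+100p_2+116p_3).
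\]
Hence $\Lambda(\cD_\infty)\ge1/13$. By Theorem~\ref{thm-static}, on every bounded smooth domain of dimension at least two there are smooth time-independent diffusion rates $d_i(x)$ for which a Turing instability occurs. By Corollary~\ref{cor-const}, it also occurs with the constant rates $(1,R,R^2)$, for large $R$, when a sufficiently large domain is suitably stirred.

\end{document}
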